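# Spatial uniformity in reaction–diffusion systems from one energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcak (2009) proved that a Lyapunov inequality for $J(x)-\lambda_2D$ on a convex set of states forces solutions of a Neumann reaction–diffusion system to become spatially uniform at an exponential rate. We derive this theorem from a single identity with two terms, each signed by one of the two matrix hypotheses. The reaction term is handled by the chain rule alone. The proof gives the same rate, gives decay of the gradient as well, and shows that convexity is unnecessary. An example shows that the earlier argument fails without convexity.

## 1. The theorem and earlier work

Let $\Omega\subset\mathbb R^r$ be a bounded, connected open set with smooth boundary. Let $f$ be a $C^1$ vector field on $\mathbb R^n$, or on an open subset, with Jacobian $J$. Let $D$ be any real $n\times n$ matrix. We consider

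$$
x_t=f(x)+D\Delta x\quad\text{in }\Omega,\qquad \partial_\nu x=0\quad\text{on }\partial\Omega. \tag{1}
$$

A solution $x(t,\xi)$ is *classical* if $x$, $x_t$ and the spatial derivatives of order at most two are continuous for $t>0$ and $\xi\in\overline\Omega$. Section 4 covers less regular solutions. We write $\bar x(t)$ for the spatial average of $x$, and $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$ for the Neumann eigenvalues of $L=-\Delta$.

The hypotheses are that, for some set $\mathcal X\subseteq\mathbb R^n$, some matrix $P=P^T>0$ and some $\epsilon>0$,

$$
P\big(J(z)-\lambda_2D\big)+\big(J(z)-\lambda_2D\big)^TP\le-\epsilon I\qquad\text{for all }z\in\mathcal X, \tag{A}
$$

$$
PD+D^TP\ge0. \tag{B}
$$

**Arcak's theorem** ([1, Theorem 1]). *Assume (A) and (B), and assume that $\mathcal X$ is convex. Then for every classical solution $x:[0,\infty)\times\Omega\to\mathcal X$ of (1), $\|x-\bar x\|_{L^2}\to0$ exponentially as $t\to\infty$.*

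### Earlier proofs

The simplest proof I know of in the literature is Arcak's own. It differentiates the weighted variance $\int_\Omega(x-\bar x)^TP(x-\bar x)$ and obtains a differential inequality in four steps.

1. Subtract the spatial average from the equation. Then use orthogonality to constants to replace the average of $f(x)$ by $f(\bar x)$.
2. Factor $\frac12(PD+D^TP)=Q^TQ$, and apply Green's formula and Poincaré's inequality to $Q(x-\bar x)$.
3. Use convexity to place $\bar x$, and each segment from $\bar x$ to $x(t,\xi)$, inside $\mathcal X$. (This step is implicit in [1].)
4. Write $f(x)-f(\bar x)$ as an integral of $J$ along that segment, and apply (A) under the integral.

Shafi [2] follows the same steps for spatially varying diffusion; see also [3]. Aminzare and Sontag [4] restate the theorem in terms of logarithmic norms. Cisneros-Velarde, Jafarpour and Bullo [5] rederive it from a theory of partial contraction on Hilbert spaces.

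### What is new

Put

$$
\langle u,v\rangle=\int_\Omega u^TPv\,d\xi,\qquad 
\langle\nabla u,\nabla v\rangle=\sum_{j=1}^r\langle\partial_ju,\partial_jv\rangle,\qquad 
\gamma=\frac{\epsilon}{2\lambda_{\max}(P)},
$$

and let $\|\cdot\|$ denote the corresponding norms. They are equivalent to the usual $L^2$ norms.

**Theorem.** *Assume (A) and (B), with $\mathcal X$ an arbitrary set. Let $x:(0,T)\times\Omega\to\mathcal X$ be a classical solution of (1), where $T\le\infty$. Then for $0<s\le t<T$,*

$$
\sqrt{\lambda_2}\,\|x(t)-\bar x(t)\|\ \le\ \|\nabla x(t)\|\ \le\ e^{-\gamma(t-s)}\|\nabla x(s)\|. \tag{2}
$$

Taking $T=\infty$ and $s=1$ gives Arcak's theorem, with the same rate $\gamma$ as his proof. As in [1], $D$ may be singular or nonsymmetric, and $J$ may be unbounded on $\mathcal X$.

The proof differentiates the gradient energy. That idea is classical: it is used by Conway, Hoff and Smoller [6] (see also Othmer [7]). There reaction and diffusion are bounded separately by scalars, which for diagonal $D$ leads to the much more restrictive condition $\sup\|J\|<\lambda_2\min_i d_i$. Aminzare and Sontag [4] also work with the spatial derivative, in one dimension and in non-Hilbert norms.

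The observation here is that, if the matrix $\lambda_2D$ is moved from the diffusion term to the reaction term before anything is estimated, the weighted gradient energy gives Arcak's full criterion at once. To my knowledge, this proof of the criterion and the removal of convexity are new.

## 2. The proof

We use two textbook facts (for the second, see [8, Chapter 1]).

* **Green's formula.** If $u\in C^2(\overline\Omega)$ satisfies $\partial_\nu u=0$ and $v\in C^1(\overline\Omega)$, then $\langle Lu,v\rangle=\langle\nabla u,\nabla v\rangle$.
* **Parseval's identity.** The Neumann eigenfunctions $\phi_k$ form an orthonormal basis of $L^2(\Omega)$, with $\phi_1$ constant. Hence $\langle u,v\rangle=\sum_k\hat u_k^TP\hat v_k$, where $\hat u_k=\int_\Omega u\,\phi_k\in\mathbb R^n$.

**Proof of the Theorem.** Let $E=\|\nabla x\|^2$ and $c_k=\hat x_k$. By Green's formula, $Lx$ has coefficients $\lambda_kc_k$, and

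$$
E(t)-E(s)=\langle Lx(t)+Lx(s),\,x(t)-x(s)\rangle .
$$

Dividing by $t-s$ and letting $s\to t$ gives $E'=2\langle Lx,x_t\rangle$. Now insert (1). Apply Green's formula and the chain rule to the first term below, and Parseval's identity to the second:

$$
\begin{aligned}
\tfrac12E'
&=\big\langle Lx,\ f(x)-\lambda_2Dx\big\rangle-\big\langle Lx,\ D(Lx-\lambda_2x)\big\rangle\\[2pt]
&=\big\langle\nabla x,\ (J(x)-\lambda_2D)\nabla x\big\rangle-\sum_{k\ge1}\lambda_k(\lambda_k-\lambda_2)\,c_k^TPDc_k .
\end{aligned} \tag{3}
$$

By (A), the first term is at most $-\frac\epsilon2\int_\Omega|\nabla x|^2\le-\gamma E$. By (B), the sum is nonnegative, since $\lambda_k(\lambda_k-\lambda_2)\ge0$ for every $k$. So $e^{2\gamma t}E(t)$ is nonincreasing, which is the second inequality in (2). The first is Parseval's identity again:

$$
\lambda_2\|x-\bar x\|^2=\lambda_2\sum_{k\ge2}c_k^TPc_k\le\sum_{k\ge1}\lambda_k\,c_k^TPc_k=\langle Lx,x\rangle=E. \qquad\blacksquare
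$$

This completes the proof of Arcak's theorem. Nothing below is needed for it.

## 3. Comparison with the variance proof

Hypothesis (A) concerns the derivative of $f$ at a single state. The variance compares two states, $x(t,\xi)$ and $\bar x(t)$, and the second need not be a value of the solution at all. Steps 1, 3 and 4 of the earlier proof exist to bridge this mismatch. In (3), all three are replaced by $\nabla f(x)=J(x)\nabla x$. Step 2 becomes the sign of $\lambda(\lambda-\lambda_2)$ on the spectrum, and the factor $\lambda$ removes the constant mode without any projection of the equation.

The next example shows that this saving cannot be obtained by rewriting the variance proof more tersely.

**Example.** Take $n=2$, $P=D=I$, and

$$
f(u,v)=(6uv-2u^3,\ 3-3u^2),\qquad \mathcal X=\{(u,v):v<u^2\}.
$$

The set $\mathcal X$ is open and connected, but not convex. On it,

$$
J+J^T=\operatorname{diag}\big(12(v-u^2),\,0\big)\le0 .
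$$

So (A) holds with $\epsilon=2\lambda_2$, and (B) is clear.

*(a) The variance can increase.* Let $\Omega=(0,\pi)$, with initial data $u=3\cos\xi$ and $v=u^2-1$. These data are smooth, even and $2\pi$-periodic. Standard local existence for the semilinear heat equation gives a Neumann solution that is smooth up to $t=0$. By continuity it stays in $\mathcal X$ for a short time.

Initially the averages of $u$, $u^2$ and $u^4$ are $0$, $9/2$ and $243/8$, and $v_\xi=-9\sin2\xi$. Hence, at $t=0$,

$$
\begin{aligned}
\frac12\frac{d}{dt}\|x-\bar x\|^2
&=\int_0^\pi\Big[(4u^4-6u^2)+\big(u^2-\tfrac92\big)(3-3u^2)-u_\xi^2-v_\xi^2\Big]d\xi\\
&=\pi\Big(\frac{189}2-\frac{243}8-\frac92-\frac{81}2\Big)=\frac{153\pi}{8}>0 .
\end{aligned}
$$

The variance therefore increases for a short time, while by the Theorem the gradient energy decreases.

*(b) The network analogue fails.* The variance proof transfers to ODEs coupled on a graph, and yields synchronization when $\mathcal X$ is convex [1, Theorem 4]. Consider two nodes, so that $\lambda_2=2$:

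$$
\dot x^1=f(x^1)+x^2-x^1,\qquad \dot x^2=f(x^2)+x^1-x^2 .
$$

Since $f(\pm1,\frac23)=(\pm2,0)$, the pair $x^1=(1,\frac23)$, $x^2=(-1,\frac23)$ is an equilibrium in $\mathcal X^2$. It never synchronizes. Thus an argument that applies equally to graphs and to domains cannot simply drop convexity. Our proof uses the spatial chain rule, which graphs lack, and it makes no claim about the network theorem.

**The constants.** The rate in (2) is sharp. For $n=1$, $P=D=1$ and $f(z)=(\lambda_2-\gamma)z$, the solution $e^{-\gamma t}\phi_2$ gives equality throughout.

Arcak's statement does not specify a prefactor. His proof gives the initial value of $\|x-\bar x\|$, whereas (2) gives $\lambda_2^{-1/2}\|\nabla x(s)\|$. Part (a) shows that the estimate with the former prefactor is false for general $\mathcal X$.

## 4. No extra regularity is needed

Conventions for "classical solution" vary, and (3) uses $\Delta x\in L^2$. To show that nothing depends on this, we carry out the same computation one mode at a time.

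Suppose only that

$$
x\in C\big((0,T);L^2\big)\cap L^2_{\rm loc}\big((0,T);H^1\big),
$$

that $x\in\mathcal X$ almost everywhere, and that on each compact time interval $x$ takes values in a compact subset of the domain of $f$. Suppose that (1) holds weakly: for each $\varphi\in H^1(\Omega)$, in the sense of distributions in $t$,

$$
\frac d{dt}\int_\Omega x\varphi=\int_\Omega f(x)\varphi-D\sum_j\int_\Omega\partial_jx\,\partial_j\varphi .
$$

**Proposition.** *Under (A) and (B), such a solution satisfies (2) for all $t\in[s,T)$ whenever $x(s)\in H^1$. In particular, this holds for almost every $s$.*

**Proof.** We use the $H^1$ form of Parseval's identity. A function $u\in L^2$ lies in $H^1$ exactly when $\sum_k\lambda_k|\hat u_k|^2<\infty$, and for $u,v\in H^1$,

$$
\langle\nabla u,\nabla v\rangle=\sum_k\lambda_k\hat u_k^TP\hat v_k .
$$

Let $h=f(x)-\lambda_2Dx+\gamma x$. By the chain rule, $h\in L^2_{\rm loc}((0,T);H^1)$. By (A), $\langle\nabla x,\nabla h\rangle\le0$ at almost every time. Taking $\varphi=\phi_k$ shows that $c_k=\hat x_k$ is locally absolutely continuous, with

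$$
c_k'+\gamma c_k=\hat h_k-(\lambda_k-\lambda_2)Dc_k .
$$

Multiply by $2e^{2\gamma t}\lambda_kc_k^TP$ and use (B):

$$
\big(e^{2\gamma t}\lambda_k\,c_k^TPc_k\big)'\le2e^{2\gamma t}\lambda_k\,c_k^TP\hat h_k .
$$

Integrate over $[s,t]$ and sum over $k$. The sum and integral on the right may be exchanged, because $\sum_k\lambda_k|c_k^TP\hat h_k|\le\|\nabla x\|\,\|\nabla h\|$, which is integrable on $[s,t]$. We find that $x(t)\in H^1$ and

$$
e^{2\gamma t}\|\nabla x(t)\|^2-e^{2\gamma s}\|\nabla x(s)\|^2\le2\int_s^te^{2\gamma\tau}\langle\nabla x,\nabla h\rangle\,d\tau\le0 .
$$

This is the second inequality in (2). The first follows from $\lambda_k\ge\lambda_2$ for $k\ge2$, as before. $\blacksquare$
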